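\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hD}{\widehat D}
\newcommand{\hF}{\widehat F}
\newcommand{\bP}{\overline P}
\newcommand{\fd}{\mathsf d}
\newcommand{\fs}{\mathsf s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
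\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}

\title{Anomalies and multipartite entanglement:\\
gauged replicas and a nonabelian \v{C}ech construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a $d$-dimensional spin system with a nonzero anomaly in $H^{d+2}(G,U(1))$. Lessa, Cheng and Wang conjectured that a strongly symmetric state is never separable for a simplex-like partition of space into $d+2$ regions, and cannot be reached from a separable state by a local channel of bounded depth. They proved this for $d\le1$. We prove it for $d=2$, for every finite group and every anomaly. For $d=3$ we prove it whenever the anomaly has order greater than two or the Schur multiplier of $G$ has odd order. In every dimension we prove it for anomalies detected by a stably framed manifold. Nothing is assumed about the state inside the regions. The proof applies the nonabelian \v{C}ech construction of Kapustin and Xu to the orbit of a product vector. Permutations of replicas can be gauged without disturbing such a vector, and this brings the stable homotopy type of $BG$ into the problem. A second argument, valid only for bosons, shows that a product vector supports no emergent fermions.
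\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the problem as a question about tensor products, and outline its solution. The physical background follows.

Take a fine triangulation of the sphere $S^d=\partial\Delta^{d+1}$ and divide its vertices into $d+2$ regions $C_0,\dots,C_{d+1}$, one for each facet of the simplex. Any $d+1$ of the regions meet, but no point is close to all of them. Place a finite-dimensional Hilbert space at each vertex, so that the total space is $\CH_0\otimes\dots\otimes\CH_{d+1}$. Let a finite group $G$ act by unitaries $U_g$ which enlarge the supports of operators by a bounded amount. We ask whether the $U_g$ can have a common eigenvector
\begin{equation}\label{eq:product}
\psi=\psi_0\otimes\dots\otimes\psi_{d+1}.
\end{equation}
The expected obstruction is a class $\omega\in H^{d+2}(G,U(1))$, the anomaly of the action.

The usual way to exclude an invariant vector is by descent. One restricts $U_g$ to a region, repairs the vector along the boundary with a circuit, and repeats one dimension lower. The repair requires that the vector have little entanglement. In \eqref{eq:product} the factors are arbitrary: they may be critical, topologically ordered, or entangled across a whole region. So the repair is not available.

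Kapustin and Xu \cite{KX} recently showed how to organize a descent without carrying it out. Transformations localized near the intersections of the regions form a cube of groups, in which commutators are localized on intersections. This cube has a classifying space, and the anomaly is a map from $BG$ to that space. We apply their idea to vectors. The orbit of $\psi$ under the \v{C}ech group of the partition is a simplicial set $\hF$, and if $\psi$ is an eigenvector then $\omega$ factors as
$$
BG\longrightarrow\hF\longrightarrow K(U(1),d+2).
$$
The homotopy groups of $\hF$ are unknown, so this alone says little. The product form of $\psi$ now enters twice. First, the permutations of $N$ copies of the system can be performed independently in each region, and they all fix $\psi^{\otimes N}$. As a result the map from $BG$ extends to $\Omega^\infty\Sigma^\infty BG$, and the anomaly can be tested on stable maps into $BG$. Second, the anomaly vanishes on every map to $\hF$ from the two-cell complex $S^d\cup_\eta e^{d+2}$, where $\eta$ is the Hopf map. For $d=2$, stable maps from this complex generate all of $H_4(G)$.

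In physical terms, a density matrix $\rho$ is \emph{strongly symmetric} if $U_g\rho=\lambda_g\rho$ for some phases $\lambda_g$, and \emph{$(d+2)$-separable} if it is a mixture of vectors of the form \eqref{eq:product}. Lessa, Cheng and Wang \cite{LCW} proposed that an anomaly makes these two properties incompatible, and that it continues to do so after a local channel of bounded depth is applied to the separable state. This \emph{anomaly--nonseparability conjecture} identifies the kind of entanglement that an anomaly forces. It applies to thermal and noisy states as well as to ground states. It implies that a symmetric state is not a mixture of short-range entangled states, and it is much stronger than that statement, since it leaves each region unconstrained. It is proved in \cite{LCW} for $d\le1$, and supported there by examples and plausibility arguments for $d>1$.

We settle the conjecture in two dimensions. In three dimensions we settle it for many groups, including all cyclic groups, and for the other groups we leave open at most an elementary abelian $2$-group of anomalies. In higher dimensions our result is partial.

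\section{Summary of main results}

Throughout, $G$ is a finite group, $d\ge2$, and $I=\{0,\dots,d+1\}$ labels the regions. A system is a sequence of finite systems indexed by a size $L$ (Definition~\ref{def:system}). We write
$$
K=S^d\cup_\eta e^{d+2}.
$$

\medskip\noindent
\textbf{The anomaly.}
The partition has a simplicial \v{C}ech group $\hD$, with a homomorphism $\chi$ to an Eilenberg--MacLane complex whose fundamental class $\iota$ has degree $d+2$. An action \emph{has anomaly $\omega$} if it can be gauged in $\hD$ and $\chi$ takes the gauging to $\omega$ (Definition~\ref{def:anomaly}). This is the Else--Nayak descent in \v{C}ech form. Section~\ref{sec:anomalies} shows that all nearly on-site actions can be gauged in this sense, that the standard group cohomology models have the expected class, and that the class is unchanged by ancillas and by conjugation with a circuit.

\medskip\noindent
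\textbf{Product vectors.}
Let $\hF$ be the $\hD$-orbit of a product vector $\psi$, and let $\hF_\infty$ be the union of the corresponding orbits for the tensor powers of $\psi$.

\begin{theoremA}[Theorem~\ref{thm:fermions}]
Every pointed map $K\to\hF$ pulls $\chi^*\iota$ back to zero.
\end{theoremA}

\begin{theoremB}[Theorem~\ref{thm:replica}]
If $\psi$ is an eigenvector of an action with anomaly $\omega$, there is a map $\Omega^\infty\Sigma^\infty BG\to\hF_\infty$ which pulls $\chi^*\iota$ back to the canonical extension of $\omega$.
\end{theoremB}

\medskip\noindent
\textbf{Nonseparability.}
Let $\CR_{d+2}(G)\subseteq H_{d+2}(G;\ZZ)$ consist of the images of the top cell of $K$ under stable maps $K\to BG$. We regard $\omega$ as a character of $H_{d+2}(G;\ZZ)$. A \emph{local channel} adjoins on-site ancillas in a product state, applies a unitary whose spread is bounded independently of $L$, and discards on-site tensor factors. By Stinespring dilation, this includes every bounded-depth circuit of channels of bounded range.

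\begin{theoremC}[Section~\ref{sec:proofs}]
Suppose that an action has anomaly $\omega$, and that $\omega$ is nontrivial on $\CR_{d+2}(G)$. Let $\rho_L$ be obtained from a $(d+2)$-separable state by a local channel. Then $\rho_L$ is strongly symmetric for at most finitely many $L$.
\end{theoremC}

\begin{theoremD}[Section~\ref{sec:proofs}]
The conclusion of Theorem~C holds for an action with anomaly $\omega\ne0$ in each of the following cases.
\begin{enumerate}
\item $d=2$.
\item $d=3$, and either $2\omega\ne0$ or $H_2(G;\ZZ)$ has odd order.
\item $\omega$ is nontrivial on some closed stably framed $(d+2)$-manifold with a map to $BG$.
\item Every prime dividing $|G|$ exceeds $(d+3)/2$.
\end{enumerate}
\end{theoremD}

Case 2 covers all cyclic groups, including $\ZZ_2$, and all groups of odd order. Case 3 covers the class $(-1)^{a_0a_1\cdots a_{d+1}}$ of $\ZZ_2^{d+2}$ in every dimension, since a torus detects it.

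\subsection*{Relation to prior work}

The conjecture and its proof for $d\le1$ are due to Lessa, Cheng and Wang \cite{LCW}. The cohomological anomaly of a lattice symmetry goes back to \cite{CGLW,EN}. On the infinite chain, Kapustin and Sopenko \cite{KS} showed that it excludes invariant pure states with the split property. Anomaly indices for general circuits in two dimensions were constructed in \cite{KX0,KSh}. In higher dimensions the obstructions that we know of concern short-range entangled states: see \cite{CGT} for an obstruction in a generalized cohomology theory, and \cite{CK} for fermions in two dimensions. These arguments use a circuit that prepares the state, and they do not apply to \eqref{eq:product}. To our knowledge the conjecture, including its statement about channels, was not known in any dimension $d\ge2$.

Our main borrowed idea is that of \cite{KX}: localized transformations and their commutators define a homotopy type, built with the crossed cubes of \cite{Loday,ES}, and a symmetry that can be gauged maps trivially to it. We use a concrete model of that type, and prove what we need about it directly. The calculus of iterated differences in Lemma~\ref{lem:differences} is familiar from Host--Kra cube groups \cite{HK}. Permuting replicas region by region is a standard tool for measuring entanglement, and it yields order parameters for two-dimensional symmetry-protected phases \cite{SLV}. Infinite loop spaces of quantum cellular automata appear in \cite{CGT,JY}. The commutator in Section~\ref{sec:fermions} is a form of the T-junction process of Levin and Wen \cite{LW}.

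\subsection*{Reading guide}

Sections~\ref{sec:cech} and~\ref{sec:anomalies} define the \v{C}ech group and the anomaly. Sections~\ref{sec:states} and~\ref{sec:replicas} prove Theorems A and B, and Section~\ref{sec:low} deduces Theorems C and D. Two lemmas are proved in the appendices. Basic facts about simplicial groups are taken from \cite{May}.

\section{The \v{C}ech group of a partition}\label{sec:cech}

\subsection{Localized unitaries}

For a subset $S$ of a metric space, let $S^r$ be its closed $r$-neighborhood.

\begin{definition}[Partitioned system]\label{def:system}
A \emph{partitioned system} is a sequence, indexed by $L$, of finite metric spaces $X$, each with a finite-dimensional Hilbert space at every point and a partition $X=\bigsqcup_{i\in I}C_i$. Put $C_A^r=\bigcap_{i\in A}C_i^r$ for $A\subseteq I$, with $C_\varnothing^r=X$. We require that, for every $r$, the set $C_I^r$ be empty for all large $L$.
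\end{definition}

Vectors and operators are sequences indexed by $L$, and two sequences are identified if they agree for large $L$. Radii are always independent of $L$. Let $\TT$ be the group of such sequences of phases; it contains $U(1)$ as the constants. Write $\CH_S$ for the Hilbert space of $S\subseteq X$ and $\CA(S)$ for its algebra of operators. A \emph{product vector} is a unit vector \eqref{eq:product} with $\psi_i\in\CH_{C_i}$.

A unitary $u$ has \emph{spread} $r$ if conjugation by $u^{\pm1}$ maps $\CA(S)$ into $\CA(S^r)$ for all $S$. Let $\CE$ be the group of unitaries of bounded spread. For $A\ne I$, let $\CE_A$ consist of the elements of $\CE$ that lie in $\CA(C_A^r)$ for some $r$. Put $\CE_I=1$. Each $\CE_A$ is normal in $\CE$, and
\begin{equation}\label{eq:locality}
[\CE_A,\CE_B]\subseteq\CE_{A\cup B}.
\end{equation}
If $A\cup B\neq I$, this follows from normality and $\CA(S)\cap\CA(T)=\CA(S\cap T)$. If $A\cup B=I$, it holds because the supports are disjoint. Note that $\TT\subseteq\CE_A$ for every $A\ne I$.

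\subsection{Colorings}

Let $[n]=\{0,\dots,n\}$. A \emph{coloring} is an element $c\in[n]^I$, which gives the region $C_i$ the color $c_i$. The groups $\Map([n]^I,\CE)$ form a simplicial group, with $(\alpha^*u)(c)=u(\alpha\circ c)$. We denote faces and degeneracies by $\fd_j$ and $\fs_j$. Thus $\fd_ju=1$ means that $u(c)=1$ whenever $c$ omits the color $j$.

\begin{definition}\label{def:D}
For $B\subseteq I$, let $D^B_n\subseteq\Map([n]^I,\CE)$ be generated by the functions $u$ such that, for some $A\subseteq I$, the function $u$ depends only on $c|_A$ and takes values in $\CE_{A\cup B}$. Put $D=D^\varnothing$.
\end{definition}

These are simplicial groups. The elements of $D^B$ take values in $\CE_B$, so $D^I=1$. By \eqref{eq:locality}, each $D^B$ is normal in $D$. The generators play the role of the orthant steps of \cite{KX}, and $D$ is our model of the loop group of the \v{C}ech--Loday complex of the cube $(\CE_A)$.

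For $i\in I$ and a color $x$, let $r_i^xu$ be obtained from $u$ by resetting $c_i$ to $x$. Put $\Delta_i^xu=u\cdot(r_i^xu)^{-1}$, and let $\Delta_B^x$ be the composite of the $\Delta_i^x$, $i\in B$, in increasing order.

\begin{lemma}\label{lem:differences}
\begin{enumerate}
\item If $u\in D^B_n$ and the colorings $c,c'$ differ only at $i$, then $u(c)\equiv u(c')$ modulo $\CE_{B\cup\{i\}}$.
\item If $u\in D_n$, then $\Delta_B^xu\in D^B_n$.
\item Suppose that $u(c')\psi=\psi$ for every $c'$ obtained from $c$ by resetting a nonempty subset of $B$ to $x$. Then $(\Delta_B^xu)(c)\psi=u(c)\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $r_i^x$ is an endomorphism of $D^B_n$. It fixes each generator with $i\notin A$. If $i\in A$, then both the generator and its image lie in $D_n^{B\cup\{i\}}$. So $r_i^x$ is the identity modulo this normal subgroup, which gives (1) and, by induction, (2). For (3), note that $(\Delta_B^xu)(c)$ is $u(c)$ multiplied on the right by factors $u(c')^{\pm1}$.
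\end{proof}

\subsection{Phases}

Let $P_n=\Map([n]^I,\TT)$. Let $\Lambda_n\subseteq P_n\cap D_n$ be generated by the elements of $P_n$ that are independent of at least one coordinate, and put $\bP=P/\Lambda$. For $p\in P_n$ we have $p\equiv\Delta_I^0p$ modulo $\Lambda_n$.

The simplicial group $Z_n=\Map([n],\ZZ)$ is contractible, since its Moore complex is an isomorphism $\ZZ\to\ZZ$. Hence its quotient $Z/\ZZ$ by the constants is a $K(\ZZ,1)$. We have $P=\TT\otimes Z^{\otimes I}$ and $\bP=\TT\otimes(Z/\ZZ)^{\otimes I}$. By the Eilenberg--Zilber theorem, $P$ is contractible and $\bP$ is a $K(\TT,d+2)$. Its fundamental class is represented by the Alexander--Whitney cocycle
\begin{equation}\label{eq:iota}
\iota(p)=\prod_{\epsilon\in\{0,1\}^I}p\bigl((i+\epsilon_i)_{i\in I}\bigr)^{(-1)^{|\epsilon|}},\qquad p\in P_{d+2}.
\end{equation}
The \emph{\v{C}ech group} of the partition is $\hD=P\cdot D$. The subgroup $P$ is central in it.

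\begin{lemma}\label{lem:chi}
Let $p\in P_n$ and $u\in D_n$. If $p(c)u(c)\psi=\psi$ for a unit vector $\psi$ and all $c$, then $p\in\Lambda_n$. Consequently $\chi(pu)=[p]$ defines a surjective homomorphism $\chi:\hD\to\bP$ with kernel $D$.
\end{lemma}

\begin{proof}
Each $u(c)$ acts on $\psi$ by the scalar $p(c)^{-1}$, so $(\Delta_I^0u)(c)$ acts by $(\Delta_I^0p)(c)^{-1}$. But $\Delta_I^0u\in D_n^I=1$. Hence $\Delta_I^0p=1$ and $p\in\Lambda_n$. In particular $P\cap D=\Lambda$.
\end{proof}

\section{Anomalies}\label{sec:anomalies}

\subsection{Projective gaugings}

Let $EG_n=G^{n+1}$, with the diagonal left action of $G$, and let $BG=G\backslash EG$. An \emph{action} is a homomorphism $g\mapsto U_g$ from $G$ to $\CE$. We regard $U_g$ as a constant element of $D$.

\begin{definition}[Anomaly]\label{def:anomaly}
A \emph{projective gauging} of an action is a simplicial map $V:EG\to\hD$ with $V(gx)=U_gV(x)$. The map $\chi\circ V$ descends to $BG$, and the pullback of $\iota$ is the \emph{class} of $V$. The action \emph{has anomaly} $\omega\in H^{d+2}(G,U(1))$ if it has a projective gauging whose class is the image of $\omega$ in $H^{d+2}(G,\TT)$.
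\end{definition}

For $x=(x_0,\dots,x_n)$, one should think of $V(x)(c)$ as a symmetry transformation whose parameter equals $x_{c_i}$ on $C_i$. We write $\gamma=\gamma(x,c)$ for this piecewise constant function $X\to G$. The class measures the failure of $V$ to depend locally on $c$, and this failure is a pure phase. We make no use of uniqueness of the class: our theorems apply to any projective gauging.

\begin{lemma}\label{lem:invariance}
The class of a projective gauging is preserved by conjugating the action by an element of $\CE$, by multiplying it by a character $\lambda:G\to\TT$, and by tensoring it with an on-site action on ancillas.
\end{lemma}

\begin{proof}
Replace $V(x)(c)$ by its conjugate, by $\lambda_{x_{c_0}}V(x)(c)$, or by its tensor product with the on-site operator with parameter $\gamma$. The new factors lie in $D$, so $\chi\circ V$ is unchanged.
\end{proof}

\subsection{Examples}

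Here we write phases additively, with $e(t)=e^{2\pi it}$. Following \cite{EN}, call an action \emph{nearly on-site} if
$$
U_g|h\rangle=e(\phi_g(h))\,|gh\rangle .
$$
Here $h$ runs over a product basis, $G$ permutes the basis of each site, and $\phi_g$ is a sum of terms each depending on a set of sites of bounded diameter. Fix a configuration $h^0$.

\begin{proposition}\label{prop:nearly}
A nearly on-site action has a projective gauging. Its class is that of the map $BG\to\bP$ induced by any simplicial map $\Phi:EG\to P$ such that
\begin{equation}\label{eq:Phi}
\Phi(gx)(c)=\Phi(x)(c)+\phi_g(\gamma h^0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\CP$ be the group of functions of $h$ that are sums of terms of bounded diameter, viewed as diagonal elements of $\CE$. Define $D(\CP)$ as in Definition~\ref{def:D}, using the groups $\CP\cap\CE_A$. We claim that $P+D(\CP)$ is contractible.

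By M\"obius inversion, each $\varphi\in\CP$ is uniquely a constant plus a sum $\sum_{S\ne\varnothing}\varphi_S$, where $\varphi_S$ depends only on $h|_S$ and vanishes if $h_s=h^0_s$ for some $s\in S$. Only sets $S$ of bounded diameter within the support of $\varphi$ occur. Assign to each $S$ a region meeting it. This splits $\CP$ as $\TT\oplus\bigoplus_i\CP^i$, compatibly with the subgroups $\CE_A$, and $\CP^i\cap\CE_A=\CP^i\cap\CE_{A\cup\{i\}}$. So the dependence on $c_i$ in $D(\CP^i)$ is unrestricted, and $D(\CP^i)$ is the tensor product of $Z$ with another simplicial abelian group. Thus $P+D(\CP)=P\oplus\bigoplus_iD(\CP^i)$ is contractible.

The group $G$ acts on this Kan complex by $(g\varphi)(gh)=\varphi(h)+\phi_g(h)$. Since it acts freely on $EG$, there is an equivariant map $\varphi:EG\to P+D(\CP)$. Let $V(x)(c)$ be the on-site permutation $h\mapsto\gamma h$ followed by $e(\varphi(x)(c))$. This is a projective gauging.

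Put $\Phi(x)(c)=\varphi(x)(c)(\gamma h^0)$. It satisfies \eqref{eq:Phi}. Evaluating an element of $D(\CP)$ at $\gamma h^0$ gives an element of $\Lambda$, because no term is close to all the regions. Hence $\chi V=[\Phi]$. Two solutions of \eqref{eq:Phi} differ by a map $BG\to P$, which is null-homotopic.
\end{proof}

\begin{example}[Group cohomology models \cite{CGLW,EN}]
Let $X$ be the ordered vertex set of a triangulated closed oriented $d$-manifold $M$, with edges of bounded length, and put $\mathbb C[G]$ at each vertex. Let $\nu:G^{d+3}\to\RR/\ZZ$ be a homogeneous cocycle representing $\omega$, normalized to vanish when two adjacent arguments agree. Extending $\nu$ linearly to chains, put
$$
\phi_g(h)=\nu(1,g,gh[M]).
$$
The cocycle identity and $\partial[M]=0$ give the group law. Assume that sending each vertex to its region defines a map $M\to\partial\Delta^{d+1}$ of degree one, as for the partition in the Introduction. In the complex of ordered chains, the image of $[M]$ is then $\partial Y$, where $Y$ is $(0,1,\dots,d+1)$ plus a combination of tuples that each omit an index.

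Take $h^0\equiv1$ and $\Phi(x)(c)=\nu(1,\gamma Y)$. The cocycle identity for $(1,g,g\gamma Y)$ is exactly \eqref{eq:Phi}. Modulo $\Lambda$ we have $\Phi(x)(c)=\nu(1,x_{c_0},\dots,x_{c_{d+1}})$. In \eqref{eq:iota} only nondecreasing $\epsilon$ contribute, by normalization, and we obtain
$$
\iota(\Phi(x))=(-1)^d\sum_{j=0}^{d+2}(-1)^j\nu(1,x_0,\dots,\widehat{x_j},\dots,x_{d+2})=(-1)^d\nu(x).
$$
So the anomaly is $\pm\omega$. By Lemma~\ref{lem:invariance}, the same holds after adding ancillas and conjugating by a circuit.
\end{example}

\begin{remark}
If a nearly on-site action fixes a product vector $\psi$, choose $h^0$ in its support. The phases of the amplitudes $\langle\gamma h^0|\psi\rangle$ solve \eqref{eq:Phi} and lie in $\Lambda$, so the class vanishes. This easy argument fails once the action is conjugated by a circuit. That is the case which the statement about channels requires.
\end{remark}

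\section{The complex of states}\label{sec:states}

Fix a product vector $\psi$. Let $\hF_n$ be the set of families of vectors $c\mapsto u(c)\psi$ with $u\in\hD_n$, and define $F_n$ in the same way using $D_n$. The basepoint is the constant family $\psi$. Its stabilizer $\St\subseteq\hD$ lies in $D$, by Lemma~\ref{lem:chi}. Hence $\hF=\hD/\St$ and $F=D/\St$ are Kan complexes, and we have a Kan fibration
$$
F\longrightarrow\hF\xrightarrow{\ \chi\ }\bP .
$$
Let $\partial:\TT=\pi_{d+2}\bP\to\pi_{d+1}F$ be its connecting homomorphism.

\subsection{An invariant in degree $d+1$}

Since $I=[d+1]$, the identity map is a coloring, which we denote $\id$.

\begin{lemma}\label{lem:epsilon}
Let $\phi\in F_{d+1}$ have all its faces at the basepoint. The vector $\varepsilon[\phi]=\phi(\id)$ depends only on $[\phi]\in\pi_{d+1}F$. For $t\in\TT$ we have $\varepsilon(\partial t)=t^{\pm1}\psi$.
\end{lemma}

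\begin{proof}
A homotopy between $\phi$ and $\phi'$ is a simplex $u\psi\in F_{d+2}$ whose faces $\fd_0,\dots,\fd_d$ are trivial and whose last two faces are $\phi$ and $\phi'$. We must compare its values at $c=(0,\dots,d,d+1)$ and $c'=(0,\dots,d,d+2)$. Put $B=\{0,\dots,d\}$ and $y=\Delta_B^{d+1}u\in D^B$. Resetting a nonempty subset of $B$ to $d+1$ omits a color $j\le d$. So Lemma~\ref{lem:differences}(3) gives $y(c)\psi=u(c)\psi$ and $y(c')\psi=u(c')\psi$. By Lemma~\ref{lem:differences}(1) and $\CE_I=1$, we have $y(c)=y(c')$.

Represent $t$ by $p\in P_{d+2}$ with $\fd_jp=1$ for $j\le d+1$. Up to the sign convention for $\partial$, the class $\partial t$ is represented by $(\fd_{d+2}p)\psi$, whose value at $\id$ is $p(0,\dots,d+1)\psi$. In \eqref{eq:iota}, every coloring with $\epsilon\ne0$ omits a color $j\le d+1$. Hence $t=\iota(p)=p(0,\dots,d+1)$.
\end{proof}

\subsection{Absence of fermions}\label{sec:fermions}

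Say that an operator is \emph{at $k$} if it lies in $\CA(C^r_{I\setminus\{k\}})$ for some $r$. On the sphere, this means that it is supported near the corner opposite to $C_k$. An operator at $k$ commutes with $\CE_{\{k\}}$ and with the operators at any $l\ne k$. An element of $\CE_{I\setminus\{k,l\}}$ is a string operator along the edge joining the corners $k$ and $l$.

The next lemma says that a defect which can hop along every edge is created by local operators. This is where we use that the system is bosonic.

\begin{lemma}\label{lem:defects}
Let $\psi$ be a product vector. Suppose that vectors $\phi_k$, $k\in I$, satisfy $\phi_1=\psi$ and $\phi_k\in\CE_{I\setminus\{k,l\}}\,\phi_l$ for all $k\ne l$. Then there are a unitary $w$ at $1$ and unitaries $u_k$ at $k$ such that $\phi_k=wu_k\psi$ for all $k\ne1$.
\end{lemma}

The proof is in Appendix~\ref{app:defects}. We also need a classical formula for the Hopf map (see \cite{Curtis}), which is checked in Appendix~\ref{app:hopf}. Our convention is $[a,b]=a^{-1}b^{-1}ab$.

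\begin{lemma}\label{lem:hopf}
Let $z\in D_d$ satisfy $\fd_jz=1$ for $j<d$ and $\fd_dz\in\St$, and let $x\in\pi_dF$ be the class of $z\psi$. Then $[\fs_0z,\fs_1z]\psi$ represents $\pm\,x\circ\eta\in\pi_{d+1}F$.
\end{lemma}

\begin{theorem}\label{thm:fermions}
For every pointed map $g:K\to\hF$, we have $g^*\chi^*\iota=0$.
\end{theorem}

\begin{proof}
Since $\bP$ is $(d+1)$-connected, we may assume that $g$ maps $S^d$ into $F$, with class $x\in\pi_dF$. The top cell defines an element $t\in\pi_{d+2}(\hF,F)\cong\TT$. This is the value of $g^*\chi^*\iota$, and $\partial t=x\circ\eta$.

As $\pi_dF=\pi_d(D,\St)$, we can represent $x$ by an element $z$ as in Lemma~\ref{lem:hopf}. Thus $z(c)=1$ if $c$ omits a color $j<d$, and $z(c)\psi=\psi$ if $c$ omits any color. The values of $\fs_0z$ and $\fs_1z$ at $\id$ are
$$
a=z(0,0,1,2,\dots,d),\qquad b=z(0,1,1,2,\dots,d).
$$
By Lemmas~\ref{lem:epsilon} and~\ref{lem:hopf}, it suffices to prove that $ab\psi=ba\psi$.

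Lemma~\ref{lem:differences}(1) gives
\begin{equation}\label{eq:ab}
a\in\CE_{\{2\}},\qquad b\in\CE_{\{0\}},\qquad b^{-1}a\in\CE_{\{1\}}.
\end{equation}
Indeed, recoloring region $2$ in the first coloring omits the color $1<d$, recoloring region $0$ in the second omits the color $0$, and the two colorings differ only on region $1$.

Let $J=I\setminus\{1\}$. Both colorings restrict to the same bijection $J\to[d]$. For $k\in J$, let $c^k$ be its extension which gives region $1$ the color of region $k$. Put $\phi_k=z(c^k)\psi$ and $\phi_1=\psi$, so that $\phi_0=a\psi$ and $\phi_2=b\psi$. We check the hypothesis of Lemma~\ref{lem:defects}. Let $q$ be the color of region $k$.

Take $B=J\setminus\{k\}$. In $c^k$, resetting a nonempty subset of $B$ to $q$ omits a color. Hence $\phi_k=(\Delta_B^qz)(c^k)\psi\in\CE_{I\setminus\{1,k\}}\psi$.

For $l\in J\setminus\{k\}$, take $B=J\setminus\{k,l\}$ and $y=\Delta_B^qz\in D^B$. For the same reason, $\phi_k=y(c^k)\psi$ and $\phi_l=y(c^l)\psi$. The colorings $c^k$ and $c^l$ differ only on region $1$, so $y(c^k)y(c^l)^{-1}\in\CE_{I\setminus\{k,l\}}$.

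Lemma~\ref{lem:defects} now gives $a\psi=wu_0\psi$ and $b\psi=wu_2\psi$. By \eqref{eq:ab}, $a$ commutes with $u_2$, $b$ commutes with $u_0$, and $awa^{-1}=bwb^{-1}$. The unitaries $w,u_0,u_2$ commute with each other. Therefore
\[
ab\psi=(awa^{-1})\,u_2\,w\,u_0\,\psi=(bwb^{-1})\,u_0\,w\,u_2\,\psi=ba\psi. \qedhere
\]
\end{proof}

\section{Gauging the replica symmetry}\label{sec:replicas}

Taking $N$ copies of the Hilbert space at each site gives a partitioned system with product vector $\psi^{\otimes N}$. Let $\hF_{(N)}$ be its complex of states. The maps $\phi\mapsto\phi\otimes\psi$ are injective and commute with $\chi$. Let $\hF_\infty$ be the union.

A class $\omega\in H^{d+2}(G,\TT)$ has a canonical extension $\widetilde\omega$ to $\Omega^\infty\Sigma^\infty BG$, given by the composite
$$
\Omega^\infty\Sigma^\infty BG\longrightarrow\widetilde\ZZ[BG]\xrightarrow{\ \omega\ }K(\TT,d+2),
$$
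in which the first arrow is the stable Hurewicz map. The pullback of $\widetilde\omega$ along a pointed map from $K$ is the pullback of $\omega$ along the adjoint stable map.

Let $X_N=(BG)^N\times_{\fS_N}E\fS_N=B(G\wr\fS_N)$, and let $X_\infty$ be the union of the $X_N$. We use the Barratt--Priddy--Quillen theorem in the following form \cite{BP,Segal}. There is an acyclic map
$$
j:X_\infty\longrightarrow\Omega_0^\infty\Sigma^\infty(BG_+)\simeq\Omega^\infty\Sigma^\infty BG\times\Omega_0^\infty\Sigma^\infty S^0,
$$
which is the plus construction for the normal closure of the infinite alternating group. The map $X_\infty\to\widetilde\ZZ[BG]$ given by $(x_1,\dots,x_N;y)\mapsto\sum_ax_a$ is homotopic to the composite of $j$, the first projection and the stable Hurewicz map.

\begin{theorem}\label{thm:replica}
Suppose that the product vector $\psi$ is an eigenvector of an action with anomaly $\omega$. Then there is a pointed map $\Omega^\infty\Sigma^\infty BG\to\hF_\infty$ which pulls $\chi^*\iota$ back to $\widetilde\omega$.
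\end{theorem}

\begin{proof}
By Lemma~\ref{lem:invariance} we may assume that $U_g\psi=\psi$. Let $V$ be a projective gauging with class $\omega$. Multiplying it on the right by a constant, we may assume that $V$ sends the vertex $1\in EG_0$ to $1$. Then $f(x)=V(x)^{-1}\psi$ is $G$-invariant. It defines a pointed map $f:BG\to\hF$ with $f^*\chi^*\iota=-\omega$.

For $\sigma\in\fS_N$, let $\pi_i(\sigma)\in\CE_{\{i\}}$ permute the replicas on $C_i$ and act trivially elsewhere. For a simplex $y=(y_0,\dots,y_n)$ of $E\fS_N$, put
$$
\Pi(y)(c)=\prod_{i\in I}\pi_i(y_{c_i}).
$$
This is an element of the group $D$ of the replicated system. It satisfies $\Pi(\sigma y)=\pi(\sigma)\Pi(y)$, where $\pi(\sigma)$ permutes the replicas everywhere. Hence
$$
f_N(x_1,\dots,x_N;y)=\Pi(y)^{-1}\bigl(f(x_1)\otimes\dots\otimes f(x_N)\bigr)
$$
is $\fS_N$-invariant and defines a map $X_N\to\hF_{(N)}$. These maps are compatible as $N$ grows, so they define $f_\infty:X_\infty\to\hF_\infty$. Since $\chi(\Pi(y))$ is trivial, in additive notation we have
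\begin{equation}\label{eq:additive}
\chi f_N(x_1,\dots,x_N;y)=\sum_a\chi f(x_a).
\end{equation}

Because $\psi$ is a product vector, every $\pi_i(\sigma)$ fixes $\psi^{\otimes N}$. So $f_\infty$ is constant on the subcomplex $B\fS_\infty$ where all the $x_a$ are at the basepoint. In particular it kills the alternating group in $\pi_1X_\infty$. By the universal property of the plus construction, $f_\infty\simeq f^+\circ j$ for some map $f^+$.

The map $j$ is an isomorphism on cohomology. So \eqref{eq:additive} shows that the restriction of $f^+$ to $\Omega^\infty\Sigma^\infty BG$ pulls $\chi^*\iota$ back to $-\widetilde\omega$. Precomposing with the loop inverse removes the sign.
\end{proof}

\section{Nonseparability in low dimensions}\label{sec:low}

\subsection{The detected homology classes}

\begin{proposition}\label{prop:R}
\begin{enumerate}
\item $\CR_4(G)=H_4(G;\ZZ)$.
\item $H_5(G;\ZZ)/\CR_5(G)$ embeds in the subgroup of $H_2(G;\ZZ)$ annihilated by $2$.
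\item $\CR_{d+2}(G)$ contains the class of every closed stably framed manifold over $BG$.
\item If every prime dividing $|G|$ exceeds $(d+3)/2$, then $\CR_{d+2}(G)=H_{d+2}(G;\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A stably framed manifold over $BG$ gives a stable map $S^{d+2}\to BG$ by the Pontryagin--Thom construction. Precomposing with the collapse $K\to S^{d+2}$ proves (3).

The obstructions to representing a class of $H_{d+2}(G)$ by a stable sphere lie in subquotients of $\widetilde H_{d+1-q}(G;\pi_q^s)$, for $1\le q\le d$. By Serre's theorem, $\pi_q^s$ has no $p$-torsion for $0<q<2p-3$. Under the hypothesis of (4) these homology groups therefore vanish.

For (1) and (2), let $T=S^0\cup_\eta e^2$ be the cofiber of the stable Hopf map. Its Spanier--Whitehead dual is $\Sigma^{-2}T$, so $\CR_n(G)$ is the image of $\pi_n(T\wedge BG)\to H_n(G)$. The groups $\pi_0T,\dots,\pi_3T$ are $\ZZ,0,\ZZ,\ZZ/12$. Consider the Atiyah--Hirzebruch spectral sequence $E^2_{p,q}=\widetilde H_p(G;\pi_qT)$, which is natural in $G$.

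The only possible differential on $H_4(G)$ is $d_3:H_4(G)\to H_1(G)$. The group $H_1(G)$ is detected by the homomorphisms from $G$ to cyclic groups, and $H_4(\ZZ_m)=0$. So $d_3=0$, which proves (1).

On $H_5(G)$ the possible differentials are $d_3:H_5(G)\to H_2(G)$ and $d_4:\ker d_3\to E^4_{1,3}$. The first is induced by a stable operation $H\ZZ\to\Sigma^3H\ZZ$. These operations form a group of order two, so $2d_3=0$. It remains to show that $d_4=0$.

Every class in $H_3(G)$ is represented by an oriented, hence parallelizable, $3$-manifold. So $E^2_{3,2}=H_3(G)\otimes\pi_2T$ consists of permanent cycles, and $E^4_{1,3}=H_1(G)\otimes\ZZ/12$. This group is again detected by the homomorphisms to cyclic groups, so it suffices to treat $G=\ZZ_m$. Then $H_5(G)$ is generated by a lens space $L^5$, which is a principal circle bundle over $\mathbb{CP}^2$. The circle transfer is a stable map $\Sigma\mathbb{CP}^2_+\to L^5_+$ of degree one on the top cell, and $K=\Sigma\mathbb{CP}^2$ is a stable summand of its source. Hence $\CR_5(\ZZ_m)=H_5(\ZZ_m)$, and $d_4=0$.
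\end{proof}

\subsection{Proofs of Theorems C and D}\label{sec:proofs}

\begin{proof}[Proof of Theorem C]
Suppose that $\rho_L$ is strongly symmetric for infinitely many $L$, and pass to that subsequence. We have
$$
\rho=\operatorname{tr}_{\mathrm{env}}\bigl(w\,\sigma\,w^{-1}\bigr),
$$
where $\sigma$ is a $(d+2)$-separable state of the system with its ancillas, $w$ has bounded spread, and the trace is over the discarded factors. The support of $\rho$ lies in an eigenspace of the action. Hence the support of $w\sigma w^{-1}$ lies in an eigenspace of $U_g\otimes1_{\mathrm{env}}$. Any product vector $\psi$ in a convex decomposition of $\sigma$ is therefore an eigenvector of the action $w^{-1}(U_g\otimes1)w$. By Lemma~\ref{lem:invariance}, this action has anomaly $\omega$.

Let $\xi$ be a stable map from $K$ to $BG$. Compose its adjoint with the map of Theorem~\ref{thm:replica}. Since $K$ is a finite complex, the composite lands in some $\hF_{(N)}$, and it pulls $\chi^*\iota$ back to $\xi^*\omega$. Theorem~\ref{thm:fermions}, applied to $\psi^{\otimes N}$, gives $\xi^*\omega=0$. So $\omega$ is trivial on $\CR_{d+2}(G)$, contrary to hypothesis.
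\end{proof}

\begin{proof}[Proof of Theorem D]
We have $H^{d+2}(G,U(1))=\operatorname{Hom}(H_{d+2}(G;\ZZ),U(1))$. In each of the four cases, Proposition~\ref{prop:R} shows that $\omega$ is nontrivial on $\CR_{d+2}(G)$.
\end{proof}

\begin{remark}
In three dimensions the anomalies that we do not treat are the characters of $H_5(G)/\CR_5(G)$. For $G=\ZZ_2^2$ this is at most one of the fifteen nonzero classes. In higher dimensions there are nonzero classes that vanish on all oriented manifolds (see \cite{STZ}). Field theory predicts no constraint from those, and we make no claim about them.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:defects}}\label{app:defects}

All arguments take place at a fixed large $L$. Only finitely many radii occur, and they do not depend on $L$. So a set $C^r_{I\setminus\{k\}}$ is disjoint from every neighborhood of $C_k$ that we use.

\begin{lemma}\label{lem:cut}
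Let $k\ne m$ and $e\in\CE_{I\setminus\{k,m\}}$. Then $e=ue'$, where $u$ is a unitary at $k$, the unitary $e'$ acts trivially on $C_m$, and both are supported in $C^r_{I\setminus\{k,m\}}$ for some $r$.
\end{lemma}

\begin{proof}
Choose $r$ so that $e$ has spread $r$ and is supported in $S=C^r_{I\setminus\{k,m\}}$. Put $T=S\cap C_m$. Conjugation by $e$ is a unital embedding of $\CA(T)$ into $\CA(T^r\cap S)$. Two unital $*$-embeddings of one full matrix algebra into another are unitarily conjugate. So some unitary $u\in\CA(T^r\cap S)$ acts on $\CA(T)$ as $e$ does. It is at $k$, because $T^r\subseteq C^{2r}_{I\setminus\{k\}}$. The unitary $e'=u^{-1}e\in\CA(S)$ commutes with $\CA(T)$, so it acts trivially on $C_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:defects}]
Let $J=I\setminus\{1\}$, and write $\phi_k=e_{kl}\phi_l$ with $e_{kl}\in\CE_{I\setminus\{k,l\}}$.

\emph{Step 1: the support at the corner $1$.}
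For $k\in J$, apply Lemma~\ref{lem:cut} to $e_{k1}$, with the pair $(k,m)$ there equal to $(1,k)$. This gives
$$
\phi_k=v_k(\psi_k\otimes\xi_k),
$$
where $v_k$ is a unitary at $1$ and $\xi_k\in\CH_{X\setminus C_k}$. Choose $B=C^R_{I\setminus\{1\}}$ containing the supports of all the $v_k$. It is disjoint from $C_1$. For $k,l\in J$, the operator $e_{kl}$ acts trivially on $B$. So the $\phi_k$, $k\in J$, have the same reduced state on $B$. Let $W\subseteq\CH_B$ be its support.

Let $V_k\subseteq\CH_{B\cap C_k}$ be the support of the reduced state of $\psi_k$, and put $V=\bigotimes_{k\in J}V_k$. Then $W=v_k(V_k\otimes W_k)$ for a subspace $W_k\subseteq\CH_{B\setminus C_k}$. So $\theta_k(y)=v_k(y\otimes1)v_k^{-1}$ is a unital $*$-representation of $\End V_k$ on $W$.

Call an operator $\widetilde y$ on $X\setminus B$ a \emph{mirror} of $y\in\End W$ for $\phi_k$ if $y\phi_k=\widetilde y\phi_k$. If $y$ and $y'$ have commuting mirrors for $\phi_k$, then
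$$
yy'\phi_k=\widetilde y'\,\widetilde y\,\phi_k=\widetilde y\,\widetilde y'\phi_k=y'y\phi_k .
$$
Since $W$ is the support of $\phi_k$ on $B$, it follows that $y$ and $y'$ commute. Also, if $\widetilde y$ is a mirror of $y$ for $\phi_l$, then $e_{kl}\widetilde ye_{kl}^{-1}$ is a mirror of $y$ for $\phi_k$.

\emph{Step 2: the representations $\theta_k$ commute.}
By the Schmidt decomposition of $\psi_k$, each $y\in\End V_k$ acts on $\psi_k$ as some operator in $\CA(C_k\setminus B)$ does. That operator is a mirror of $\theta_k(y)$ for $\phi_k$.

For $l\in J\setminus\{k\}$, write $e_{kl}=ue'$ as in Lemma~\ref{lem:cut}, with $u$ at $k$ and $e'$ trivial on $C_l$. Conjugating a mirror for $\phi_l$ by $e_{kl}$, we see that $\theta_l(y')$ has a mirror for $\phi_k$ in $u\,\CA(C_l\setminus B)\,u^{-1}$. This algebra acts trivially on $C_k$. So the two mirrors commute, and hence $\theta_k(y)$ commutes with $\theta_l(y')$.

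It follows that there are a Hilbert space $N$ and a unitary $\tau:V\otimes N\to W$ which intertwines $y\in\End V_k$ with $\theta_k(y)$ for every $k\in J$. Put
$$
\phi_k'=\tau^{-1}\phi_k\in V\otimes N\otimes\CH_{X\setminus B},\qquad k\in J.
$$
We regard $V_m$ as the part of region $m$ inside $B$, so that $\psi\in V\otimes\CH_{X\setminus B}$.

\emph{Step 3: the state away from the corner $k$.}
Fix $k\in J$. We claim that, for each $m\in I$, some unitary at $k$ takes $\phi_k'$ to a vector having $\psi_m$ as a tensor factor.

For $m=k$, the unitary $\tau^{-1}v_k$ on $V_k\otimes W_k$ commutes with $\End V_k$. So $\phi_k'$ itself has the factor $\psi_k$. For $m\ne k$, write $e_{km}=ue'$ with $u$ at $k$ and $e'$ trivial on $C_m$. If $m\in J$, then $e'$ is also trivial on $B$, and $u^{-1}\phi'_k=e'\phi_m'$ has the factor $\psi_m$. If $m=1$, then $u^{-1}\phi_k=e'\psi$ has the factor $\psi_1$, and applying $\tau^{-1}$ does not affect $C_1$. This proves the claim.

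Choose $B_k=C^{R'}_{I\setminus\{k\}}$ containing the supports of these unitaries. The reduced state of $\phi_k'$ on the complement of $B_k$ splits off the reduced state of $\psi_m$, for every $m$. It is therefore the tensor product of the reduced state of $\psi$ with a state on $N$. The latter has full rank, because $W$ is the support of $\phi_k$ on $B$. Let $\ell\in N\otimes N'$ be a minimal purification of it.

By the uniqueness of purifications, $\phi'_k=s(\psi\otimes\ell)$ for a map $s:\CH_{B_k}\otimes N'\to\CH_{B_k}$ which is isometric on the support of $\psi\otimes\ell$ and zero on its orthogonal complement. Every $y\in\End N$ acts on $\ell$ as some $\widetilde y\in\End N'$ does. Then $s\widetilde ys^*$ is a mirror of $y$ for $\phi_k$, and it is at $k$.

\emph{Step 4: the space $N$ is a line.}
Take distinct $k,l\in J$ and $y,y'\in\End N$. By Step 3, $y$ has a mirror at $k$ for $\phi_k$, and $y'$ has a mirror at $l$ for $\phi_l$. Since $e_{kl}$ has bounded spread, $y'$ also has a mirror at $l$ for $\phi_k$. These two mirrors commute, so $y$ and $y'$ commute. Hence $\dim N=1$.

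We may now view $\tau$ as a unitary $V\to W$, and extend it to a unitary $w$ of $\CH_B$. By Step 3, $w^{-1}\phi_k$ and $\psi$ have the same reduced state outside $B_k$. So $w^{-1}\phi_k=u_k\psi$ for a unitary $u_k$ on $B_k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:hopf}}\label{app:hopf}

Let $\Gamma$ be the simplicial group freely generated by an element $z$ of degree $d$ subject to $\fd_jz=1$ for $j<d$. Let $\Gamma'$ be the simplicial subgroup generated by $y=\fd_dz$. These are Milnor's free groups on a disc and on its boundary $S^{d-1}$. So $\Gamma$ is contractible, $\Gamma'\simeq\Omega S^d$, and $\Gamma/\Gamma'\simeq S^d$. The given element of $D_d$ defines a map $\Gamma/\Gamma'\to F$ representing $x$.

Since $d\ge2$, the simplicial identities show that all faces of $[\fs_0z,\fs_1z]$ are trivial except the last, which is $[\fs_0y,\fs_1y]$. Put $n=d-1$. It suffices to show that $[\fs_0y,\fs_1y]$ generates $\pi_{n+1}\Gamma'=\pi_{d+1}S^d$. This group is generated by $\eta$, and it is $\ZZ$ for $n=1$ and $\ZZ/2$ for $n\ge2$.

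The abelianization $A$ of $\Gamma'$ is a $K(\ZZ,n)$. So $\pi_{n+1}\Gamma'=\pi_{n+1}[\Gamma',\Gamma']$, and this group maps to $\pi_{n+1}\bigwedge^2A$. Our element goes to $\fs_0y\wedge\fs_1y$. We use the normalized chain complex of $\bigwedge^2A$. It vanishes in degree $n$. In degree $n+1$ it has the basis $\fs_iy\wedge\fs_jy$, $0\le i<j\le n$. In degree $n+2$ it has a basis indexed by unordered pairs $\{Q,Q'\}$ of disjoint two-element subsets of $\{0,\dots,n+1\}$, which are the degeneracy indices of the two factors.

If $n=1$ there are no such pairs. Then $\fs_0y\wedge\fs_1y$ generates $\pi_2\bigwedge^2A=\ZZ$, and the claim follows.

If $n\ge2$, define a functional with values in $\ZZ/2$ by sending $\fs_iy\wedge\fs_jy$ to $1$ exactly when $|i-j|=1$. The face $\fd_i$ of the basis element $\{Q,Q'\}$ vanishes unless one of $i-1,i$ lies in $Q$ and the other in $Q'$. In that case the functional takes the value $1$ on it exactly when the two remaining elements of $Q\cup Q'$ are also adjacent. Exchanging the roles of the two adjacent pairs matches up the faces with value $1$. So the functional vanishes on boundaries, and it is nonzero on $\fs_0y\wedge\fs_1y$. Hence $[\fs_0y,\fs_1y]$ is the nonzero element of $\pi_{n+1}\Gamma'$. \qed

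\begin{thebibliography}{99}

\bibitem{KX} A.~Kapustin and S.~Xu, \emph{Anomalies, higher symmetries, and homotopy theory I: crossed precosheaves and a nonabelian \v{C}ech construction}, arXiv preprint, October 2026.

\bibitem{LCW} L.~A.~Lessa, M.~Cheng and C.~Wang, \emph{Mixed-state quantum anomaly and multipartite entanglement}, Phys. Rev. X \textbf{15} (2025), 011069.

\bibitem{CGLW} X.~Chen, Z.-C.~Gu, Z.-X.~Liu and X.-G.~Wen, \emph{Symmetry protected topological orders and the group cohomology of their symmetry group}, Phys. Rev. B \textbf{87} (2013), 155114.

\bibitem{EN} D.~V.~Else and C.~Nayak, \emph{Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge}, Phys. Rev. B \textbf{90} (2014), 235137.

\bibitem{KS} A.~Kapustin and N.~Sopenko, \emph{Anomalous symmetries of quantum spin chains and a generalization of the Lieb--Schultz--Mattis theorem}, Commun. Math. Phys. (2025).

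\bibitem{KX0} A.~Kapustin and S.~Xu, \emph{Higher symmetries and anomalies in quantum lattice systems}, arXiv preprint, 2025.

\bibitem{KSh} K.~Kawagoe and W.~Shirley, \emph{Anomaly diagnosis via symmetry restriction in two-dimensional lattice systems}, arXiv preprint, 2025.

\bibitem{CGT} A.~M.~Czajka, R.~Geiko and R.~Thorngren, \emph{Anomalies on the lattice, homotopy of quantum cellular automata, and a spectrum of invertible states}, arXiv:2512.02105.

\bibitem{CK} A.~Chavda and R.~Kobayashi, \emph{Fermionic anomalies of finite symmetries on lattices}, arXiv:2608.12455.

\bibitem{Loday} J.-L.~Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra \textbf{24} (1982), 179--202.

\bibitem{ES} G.~Ellis and R.~Steiner, \emph{Higher-dimensional crossed modules and the homotopy groups of $(n+1)$-ads}, J. Pure Appl. Algebra \textbf{46} (1987), 117--136.

\bibitem{HK} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

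\bibitem{SLV} R.~Sohal, M.~Levin and R.~Verresen, \emph{Symmetry-twisted multi-entropies: order parameters for 2D SPT phases}, arXiv:2607.12023.

\bibitem{JY} M.~Ji and B.~Yang, \emph{Quantum cellular automata: the group, the space, and the spectrum}, arXiv:2602.16572.

\bibitem{LW} M.~Levin and X.-G.~Wen, \emph{Fermions, strings, and gauge fields in lattice spin models}, Phys. Rev. B \textbf{67} (2003), 245316.

\bibitem{May} J.~P.~May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{Curtis} E.~B.~Curtis, \emph{Simplicial homotopy theory}, Adv. Math. \textbf{6} (1971), 107--209.

\bibitem{BP} M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. \textbf{47} (1972), 1--14.

\bibitem{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{STZ} S.~Saito, Y.~Tachikawa and Y.~Zhang, \emph{Bosonic SPT and invertible phases and its relation to Steenrod's problem}, arXiv:2607.14662.

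\end{thebibliography}

\end{document}
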